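# Spontaneous Minimal Walls in a Doped Ising Mott Insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nayak and Wilczek hypothesized that a doped Mott insulator makes just enough antiphase wall to house its holes. We prove this for the square-symmetric, nearest-neighbor $t$–$J_z$–$V$ model at small doping, in the regime $t\ll V-J/2\ll J$. Hopping alone produces the walls. To leading order the energy per hole is $-(\ln2)\,t^2/(V-J/2)$. Almost all holes lie on long vertical or horizontal holon walls, and nearby walls are parallel. No repulsion can put all the holes on half-filled walls if $t<J/8$. We also solve an anisotropic limit exactly. Its ground states do have half-filled walls, with mean spacing four at doping $1/8$.

Holes in an antiferromagnet often gather on lines across which the Néel order reverses. Such walls were found in Hartree–Fock theory [1] and then in neutron scattering from cuprates [2]. Nayak and Wilczek [3] distinguished holon walls, with one hole per unit length, from half-filled hole walls. Their minimal wall hypothesis ties the total length of wall to the doping. They did not derive it from a Hamiltonian, and their later estimate [4] treats the antiferromagnet as an inert background. Here we derive the walls, comparing them against every other arrangement of spins and holes.

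## 1. Minimal Walls at Weak Hopping

Take an $L\times L$ periodic square lattice, $L$ even, with $N=xL^2$ holes and no double occupancy. The Hamiltonian is

$$-t\sum_{\langle ij\rangle,s}(c^\dagger_{is}c_{js}+{\rm h.c.})+J\sum_{\langle ij\rangle}\Big(S^z_iS^z_j-\tfrac14n_in_j\Big)+V\sum_{\langle ij\rangle}n_in_j .$$

Let $P$ count the bonds joining parallel spins, and let $C$ count the *contacts*, the bonds joining two holes. We call both kinds *bad* and put $B=P+C$. Up to a constant the Hamiltonian is

$$H=-tT+KP+wC,\qquad K=J/2,\quad w=V-J/2, \tag{1}$$

where $T$ is the hopping operator. We take $t\ll w\ll J$ and write $g=t^2/w$.

At $t=0$ every configuration without bad bonds is a ground state. The holes may be isolated, or they may touch diagonally and form walls, loops and networks. An isolated hole can hop only by making parallel bonds, so it gains energy of order $t^2/J$. A hole at the corner of a wall can hop at the much smaller cost $2w$. It can then return, or go on and flip the corner:

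```
 + - o + -       + - o + -       + - o + -
 - o + - +  <->  - + o - +  <->  - + - o +
 + - o + -       + - o + -       + - o + -
```
*Figure 1. A corner flip. Holes are marked o.*

Describe a wall that advances one row per step by its slopes $\sigma_j=\pm1$. To second order its Hamiltonian is $-g\sum_j\Pi_j$, where

$$\Pi_j=\tfrac12\big(|{+-}\rangle+|{-+}\rangle\big)\big(\langle{+-}|+\langle{-+}|\big) \tag{2}$$

acts on steps $j$ and $j+1$. This is the spin-½ Heisenberg antiferromagnet, with energy $-g\ln2$ per hole.

The difficulty is to show that nothing does better. Loops are serious competitors, because a short Heisenberg ring can have lower energy per site than the infinite chain. So are junctions, where two walls share a hole.

To state the result, join two holes by a *link* if they occupy opposite corners of a plaquette whose other corners carry opposite spins. The staggered magnetization reverses across each link. The *degree* of a hole is its number of links.

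For $\ell=8k$ with $k$ a positive integer, a *straight segment* of half-length $\ell$ is a path of $2\ell$ links with three properties:

- Its interior holes have degree two.
- It advances one row at every step (vertical) or one column at every step (horizontal).
- Each of its sixteen consecutive pieces of $k$ links has transverse displacement at most $k/8$.

**Theorem 1.** *There are absolute constants $\eta_0>0$ and $A$ with the following property. Let $t,w>0$, let $t/w$, $w/J$ and $x$ lie in $(0,\eta_0]$, put*

$$\eta=\frac tw+\frac wJ+x^2\ln\frac1x ,$$

*and let $L\ge\eta^{-2}$.*

*(a) The ground-state energy of (1) satisfies $|E_0/(gN)+\ln2|\le A\eta$.*

*(b) In any state with $\langle H\rangle\le E_0+\eta gN$, the expected number of links is within $A\eta N$ of $N$, and $\langle B\rangle\le A\eta N$.*

*(c) In any such state, and for every $\ell$, the expected fraction of holes that are not centers of straight segments of half-length $\ell$ is at most $A(\ell\eta+1/\ell)$.*

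*(d) Two straight segments of half-length $\ell$ whose centers differ by at most $\ell/2$ in each coordinate are both vertical or both horizontal.*

Parts (b) and (c) are the minimal wall hypothesis: up to a small error, every hole is on a wall and there is one link of wall per hole. A vertical wall crosses each row at a hole flanked by opposite spins, so these are holon walls.

The closest earlier work is that of Kivelson, Emery and Lin [5] and of Tchernyshyov and Pryadko [6] on this same model. In [6] walls are imposed by boundary conditions, and for $J\to\infty$ and $w\gg t$ the bulk holes are described as staying apart. Theorem 1 shows that at order $t^2/w$ they condense into walls.

Eskes et al. [7] postulated a single lattice string, related directed strings to spin chains, and found numerically that a string chooses a direction. The map from corner flips to a spin-½ chain is also known [8]. For $t\gtrsim J$ there is much evidence for stripes from approximate theory [9] and numerical work [10]. Stripes have been proved for Ising models with long-range forces and for extended Falicov–Kimball models [11]. We know of no earlier proof that hopping produces antiphase walls in a square-symmetric, nearest-neighbor model of $t$–$J$ type.

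## 2. Analysis of a Single Wall

From now on $A$ denotes an absolute constant that may change from line to line.

Rotating every second spin by $\pi$ about the $z$ axis turns $\Pi_j$ into $\frac14-\mathbf S_j\cdot\mathbf S_{j+1}$. Let $\lambda_n$ be the largest eigenvalue of $\sum_j\Pi_j$ on an open chain of $n$ sites, and $\lambda_n(M)$ the largest with $\sum_j\sigma_j=M$. Let $\Lambda_n$ be the largest on an even ring. We use three published facts.

1. $\lambda_n/n\to\kappa=\ln2$ [12].
2. $\Lambda_n$ has a unique normalized eigenvector $\phi_0\ge0$, which has $M=0$ [13].
3. Reflection positivity, which holds on even periodic lattices of any dimension, gives two bounds [14]. The structure factor $S(q)=n^{-1}\langle|\sum_j\sigma_je^{iqj}|^2\rangle$ of $\phi_0$ is at most $A|\tan(q/2)|$. Also, replacing each $\frac12(S^z_j+S^z_{j+1})^2$ in the Heisenberg Hamiltonian by $\frac12(S^z_j+S^z_{j+1}-h)^2$ does not lower its ground-state energy. Optimizing $h$ shows that ring eigenvalues at given $M$ are at most $\Lambda_n-M^2/2n$.

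These imply, for $n\ge1$,

$$\kappa n-1\le\lambda_n\le\kappa n-\tfrac14,\qquad \lambda_n(M)\le\kappa n-\frac{M^2}{2n}. \tag{3}$$

For the first inequality, cut a long chain into pieces of length $n$ and use $\Pi_j\le1$. For the second, tile a long chain with copies of the rotation-invariant ground-state density matrix, so that each joining bond contributes $\frac14$. For the third, tile a long ring with the best state of given $M$ and use $\Pi_j\ge0$.

**Confining a wall.** Let $R=\lfloor1/5x\rfloor$, and let $n$ be the largest even integer below $\gamma/\eta$, with $\gamma$ a small absolute constant. Then $n\ln n\le A\gamma R^2$.

The heights $h_j=\sigma_1+\dots+\sigma_j$ in the state $\phi_0$ satisfy

$$\langle h_j^2\rangle=\frac1n\sum_{q\ne0}S(q)\,\frac{\sin^2(jq/2)}{\sin^2(q/2)}\le A\ln n .$$

Here we used fact 3 for $|q|\le\pi/2$ and the sum rule $\sum_qS(q)=n$ elsewhere. By Chebyshev's inequality and a union bound, $\max_j|h_j|\le R/2$ with probability at least $\frac12$ when $\gamma$ is small.

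Let $f$ be the function of $\max_j|h_j|$ that falls linearly from 1 at $R/2$ to 0 at $R$ and is constant outside that interval. Exchanging neighboring slopes changes $f$ by at most $4/R$. The eigenvalue equation gives

$$\Big\langle f\phi_0\Big|\Lambda_n-\sum_j\Pi_j\Big|f\phi_0\Big\rangle=\frac12\sum_{\{\sigma,\sigma'\}}\big(f(\sigma)-f(\sigma')\big)^2\phi_0(\sigma)\phi_0(\sigma')\le\frac{8n}{R^2},$$

where the sum is over pairs related by such an exchange. Normalize $f\phi_0$, drop the bond that closes the ring, and use $\Lambda_n\ge\lambda_n$. We obtain a state $\phi\ge0$ on paths with $h_0=h_n=0$ and $|h_j|\le R$ for which

$$\Big\langle\phi\Big|\sum_{j=1}^{n-1}\Pi_j\Big|\phi\Big\rangle\ge\kappa n-A. \tag{4}$$

**The trial state.** A path $h$ specifies one hole in each row, with opposite Néel domains to its left and right. If $|h_{j+1}-h_j|\le1$ for all $j$, there are no parallel bonds. Order the fermion operators row by row, so that every horizontal hop we use has matrix element $-t$.

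Let $h^*$ range over paths in which exactly one interior hole has moved into line with its two neighbors, as in the middle of Figure 1. Let $h^\pm$ be the two paths obtained by moving that hole one site left or right. Put

$$|\psi\rangle=\sum_h\phi(h)|h\rangle+\frac t{2w}\sum_{h^*}\big(\phi(h^+)+\phi(h^-)\big)|h^*\rangle .$$

Each $h^*$ has potential energy $2w$, and no hop connects two different $h^*$. Hence

$$\langle\psi|H|\psi\rangle=-g\Big\langle\phi\Big|\sum_j\Pi_j\Big|\phi\Big\rangle,\qquad \langle\psi|\psi\rangle\le1+nt^2/w^2 .$$

Stack $\lfloor L/n\rfloor$ such blocks and close the wall around the torus with a fixed zigzag. Place $2\lfloor N/2L\rfloor$ of these walls in disjoint strips of width $\lfloor1/2x\rfloor$, which occupy at most half the torus. Put the remaining holes, fewer than $2L$, at isolated sites in the other half. All other hops leave the support of this state and have zero expectation.

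The relative errors $1/n$, $nt^2/w^2$, $n/L$ and $L/N$ are all at most $A\eta$. Therefore

$$E_0\le-\kappa gN+A\eta gN. \tag{5}$$

## 3. Arbitrary Wall Networks

We now bound the energy of an arbitrary state from below. Let $u_c$ be the modulus of its amplitude on the configuration $c$. Whatever the fermion signs,

$$\langle H\rangle\ge K\langle P\rangle+w\langle C\rangle-2t\sum_{\{c,c'\}}u_cu_{c'}, \tag{6}$$

where the sum is over pairs related by one hop.

**The wall graph.** Let $N_d$ count the holes of degree $d$. Suppose the $3\times3$ block around a hole contains no bad bond. If two consecutive neighbors of the hole carry opposite spins, the diagonal site between them must be a hole. The degree is thus the number of sign changes around the four neighbors, which is even. It follows that

$$N_1+N_3\le6B. \tag{7}$$

A *corner* is a hole of degree two with perpendicular links. It is *blocked* if the fourth vertex of the square spanned by those links is a hole, and *free* otherwise.

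**Eliminating the hops.** Call the hop of a hole from $r$ to $m$ *clean* if beforehand the $5\times5$ block centered at $m$ contains no bad bond. Each pair in (6) is of one of three types.

*Type 1: neither the hop nor its reverse is clean.* Use $2uu'\le u^2+u'^2$. Each bad bond lies in a bounded number of blocks, so these terms cost at most $At\langle B\rangle$.

*Type 2: a clean hop creates a parallel bond.* Use $2tuu'\le(24t^2/K)u^2+(K/24)u'^2$. A configuration has at most $4N$ hops, and a given parallel bond can have been created by at most six. The cost is at most $96t^2N/K+K\langle P\rangle/4$.

*Type 3: a clean hop creates no parallel bond.* Take $m=(0,0)$ and $r=(-1,0)$, and let $s$ be the spin at $m$. The other three neighbors of $r$ must carry $-s$. The sites $(0,\pm1)$ then touch both spin directions, so they are holes, and $r$ is a corner.

After a type 3 hop, the hole at $m$ has two contacts if the corner was free and three if it was blocked. These are the only bad bonds in the block. Call this arrangement a *star*, and call a configuration from which a clean hop produces it a *parent*. Distinct stars in one configuration have disjoint contacts.

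A three-contact star has one parent. A two-contact star has at most two, and if there are two they are related as in Figure 1. Only such a pair will be called a *flip*. A flip moves one corner and exchanges the directions of its two links. Inspection of the eight plaquettes in Figure 1 shows that it changes no other link and no bad bond.

Reserve a fraction $\theta=At/w$ of the contact energy to pay for type 1. For a star with $p$ contacts and amplitude $u_*$, let $U$ be the sum of the parent amplitudes. Then

$$(1-\theta)pw\,u_*^2-2tu_*U\ge-\frac{gU^2}{(1-\theta)p}.$$

Summing over stars leads to the quadratic form

$$G=\sum_cu_c^2\Big(\tfrac12\#\{\text{free corners}\}+\tfrac13\#\{\text{blocked corners}\}\Big)+\sum_{\text{flips}}u_cu_{c'} .$$

Including corners whose hops are not clean only increases $G$. Since $G\le N$, we obtain

$$\langle H\rangle\ge t\langle B\rangle-gG-A\eta gN. \tag{8}$$

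**Strings.** Divide the graph into *strings*, the maximal paths through holes of degree two. A string is open, closed with zero total displacement (a loop), or closed and winding around the torus.

Label the holes and links in all possible ways, sharing $u_c^2$ equally among the labelings. Let flips carry the labels along, each labeled link keeping its direction. This leaves $G$ unchanged.

The labeled configurations split into sectors connected by flips. It suffices to bound $G$ in one sector, with $u$ normalized there. Within a sector the strings, their lengths, the $N_d$ and $B$ are fixed, and $G=\sum_sG_s$ is a sum over strings.

Orient each string. Its steps are $\pm a$ and $\pm b$, where $a=(1,1)$ and $b=(-1,1)$. A flip exchanges an adjacent $a$-step and $b$-step, so it conserves the sequence of signs of the $a$-steps. Call two successive $a$-steps of opposite sign an *$a$-reversal*. At least one $b$-step lies between them, since a string cannot retrace a link. Define $b$-reversals in the same way.

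We will use one comparison repeatedly. Suppose each configuration is assigned a two-letter word of length $n$. Suppose the corners under consideration correspond to unequal adjacent letters, and distinct flips of a configuration correspond to distinct adjacent exchanges. Let $\varphi(\sigma)^2$ be the total weight assigned to the word $\sigma$. The flips between two given words form a partial matching, so by Cauchy–Schwarz they contribute at most $\varphi(\sigma)\varphi(\sigma')$. All these terms of $G$ together are therefore at most

$$\Big\langle\varphi\Big|\sum_j\Pi_j\Big|\varphi\Big\rangle\le\lambda_n. \tag{9}$$

The next estimate depends on the small positive number $\delta=\ln2-\frac23$.

**Lemma.** *Suppose a string has $n$ links, $D_a$ $a$-reversals, and $j$ ends at holes of degree four. Then*

$$G_s\le\kappa n-\delta D_a-\tfrac13j, \tag{10}$$

*with 2 added on the right if the string winds. The same holds with $D_b$ in place of $D_a$.*

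*Proof.* Call a reversal *tight* if exactly one $b$-step separates its two $a$-steps. The three steps then form three sides of a square. Both corners are blocked, so they contribute $\frac23$ in total and cannot flip.

Form the *reduced word* by forgetting signs and deleting one $b$ from each $a$-reversal. It has $n-D_a$ letters. The corners outside tight reversals correspond exactly to its unequal adjacent pairs, and every flip is an adjacent exchange in it.

*Open strings.* If $j=0$, then (9) and (3) give

$$G_s\le\kappa(n-D_a)+\tfrac23D_a=\kappa n-\delta D_a .$$

Now suppose an end is at a hole of degree four. All four diagonal neighbors of that hole are holes. So if the next hole along the string is a corner, it is blocked, and the end step never changes.

Remove each such end step. This discards at most $\frac13$ from $G_s$, and at most one reversal, per end. Thus

$$G_s\le\tfrac13j+\kappa(n-j)-\delta(D_a-j),$$

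which is (10). In the exceptional case $n=1$, $j=2$, we have $G_s=0\le\kappa-\frac23$.

*Loops.* A loop contains $a$-steps of both signs, so $D_a\ge2$. Let $p_d$ be the probability that reversal $d$ is not tight. Choose the reversal with the smallest value $p$, and mark its second $a$-step.

In the cyclic reduced word, the marked step is preceded by a $b$ with probability $p$. Let $p'\le1$ be the probability that it is followed by one. The corners beside it, apart from tight ones, contribute at most $(p+p')/2$. The flips that move it contribute at most $\sqrt{pp'}$ by Cauchy–Schwarz.

Removing the marked step leaves a linear word of $n-D_a-1\ge1$ letters, to which (9) applies. Using (3) and $\sum_dp_d\ge2p$,

$$\begin{aligned}
G_s&\le\tfrac12(1+\sqrt p)^2+\kappa(n-D_a-1)-\tfrac14+\tfrac23\sum_d(1-p_d)\\
&\le\kappa n-\delta D_a+\Big(\tfrac14-\kappa+\sqrt p-\tfrac56p\Big).
\end{aligned}$$

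Since $\sqrt p-\frac56p\le\frac3{10}$ and $\kappa>0.55$, the last bracket is negative.

*Winding strings.* If there is no $a$-step, then $G_s=0$. Otherwise mark any $a$-step, bound the terms involving it by 2, and treat the remaining linear word as above. ∎

**Proof of Theorem 1(a) and (b).** The total number of links is

$$\sum_sn_s=N-N_0+N_4+\tfrac12(N_3-N_1). \tag{11}$$

There are $4N_4$ ends at holes of degree four. There are at most $2N/L$ winding strings, since each has at least $L$ links. Let $D$ count all reversals of both kinds. Average the two versions of the lemma, sum over strings and sectors, and use (7):

$$G\le\kappa N+\frac{4N}L+\Big\langle3B-\kappa N_0-\big(\tfrac43-\kappa\big)N_4-\tfrac\delta2D\Big\rangle .$$

Since $g\ll t$, inequality (8) becomes

$$\langle H\rangle\ge-\kappa gN+\tfrac12\delta g\,\langle N_0+N_4+D\rangle+\tfrac12t\langle B\rangle-A\eta gN. \tag{12}$$

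Together with (5), this proves (a).

For a state with $\langle H\rangle\le E_0+\eta gN$, inequalities (5), (7), (8) and (12) give

$$\langle N_0+N_1+N_3+N_4+D+B\rangle\le A\eta N,\qquad G\ge\kappa N-A\eta N. \tag{13}$$

With (11), this proves (b).

**Proof of (c).** Every loop has reversals, so by (13) the expected number of strings is at most $A\eta N$. For any piece of $k$ consecutive links in a string, let $M$ be its number of $a$-steps minus its number of $b$-steps.

Cut each string at labeled holes into pieces of $k$ links and at most two shorter remainders. Each cut discards at most 1 from $G$. Apply (9) to the unreduced word of each piece, using the bound on $\lambda_k(M)$ in (3).

Average over the position of the first cut. In a string with at least $k$ links, each piece is then used with probability at least $1/2k$. Hence

$$G\le\kappa N+AN\Big(\eta+\frac1k\Big)-\frac14\Big\langle\sum_{\text{all pieces}}(M/k)^2\Big\rangle .$$

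By (13) and Markov's inequality, the expected number of pieces with $|M|>k/8$ is at most $AN(\eta+1/k)$.

A path without reversals uses only one sign of $a$ and one sign of $b$. It is therefore vertical or horizontal, and $|M|$ is the transverse displacement of a piece. We may assume $\ell<1/\eta$, since otherwise (c) is trivial. A hole can then fail to center a straight segment in only three ways.

- It is within $\ell$ links of a hole whose degree is not two. This affects at most $N_0+(4\ell+1)(N_1+N_3+N_4)$ holes.
- The walk of $2\ell$ steps centered on it contains a reversal. This affects at most $2\ell D$ holes, including those on short loops.
- One of its sixteen pieces has $|M|>k/8$. Each such piece affects a bounded number of holes.

Adding the three counts proves (c).

**Proof of (d).** A straight segment stays within $\ell/4$ of the axis through its center. A vertical and a horizontal segment centered as in (d) must therefore meet, at least $2k$ links from the ends of both. A plaquette holds at most one link, so they meet at a hole.

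Their interior holes have degree two, so they coincide for $2k$ links on either side of that hole. A path that is both vertical and horizontal is a diagonal line. The common part thus contains one of the sixteen pieces with displacement $k$, which is forbidden. ∎

## 4. Alternative Wall Fillings

Nayak and Wilczek suggested that dominant Coulomb repulsion should select half-filled walls [3]. At weak hopping it cannot. The following is a quantitative form of an observation in [6].

Replace $wC$ in (1) by any interaction among the hole positions, and let $W$ be its minimum value. Néel spins around the optimal hole positions give $E_0\le W$. Since $\|T\|\le4N$, every ground state satisfies

$$\langle P\rangle\le8tN/J .$$

A row that crosses a wall without meeting a hole contains a parallel bond. A half-filled wall therefore needs one parallel bond per hole, and at most a fraction $8t/J$ of the holes can lie on such walls.

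Repulsion can select half filling once hopping is able to pay for a parallel bond. To show this exactly, allow hopping only along rows, as in mixed-dimensional models [15]. Make the vertical exchange and repulsion infinite, so that vertical bad bonds are forbidden. Keep the Hamiltonian (1) on horizontal bonds.

**Theorem 2.** *In this limit let $\frac35t<K<t$ and $w\ge0$. Let $N$ be a multiple of $L$, with $x\le\frac16$. Then $E_0=-(t-K)N$. In every configuration occurring in a ground state, all holes and parallel bonds lie on $2N/L$ straight vertical walls. Along each wall the horizontal bonds alternate between a parallel bond and a bond holding one hole.*

The mean spacing is $1/2x$, which is four at $x=\frac18$, as in [3].

*Proof.* For the upper bound, take $2N/L$ bond-centered antiphase walls at least three columns apart. On every second rung remove one electron, and put the other in the symmetric superposition of the two sites. This is the oscillating hole of [6]. Each hole gains $t$ and is accompanied by one parallel bond, so the energy is $-(t-K)N$.

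For the lower bound, call a horizontal bond *covered* if the bonds directly above and below it are both parallel. Then $P$ is at least the number of covered bonds. A spin $s$ can hop across a bond only if the four sites above and below carry $-s$. So every allowed hop is across a covered bond.

Consider a hop for which the moving hole has $d$ allowed hops beforehand and $d'$ afterwards. In (6) use $2uu'\le\alpha u^2+\alpha^{-1}u'^2$, with $\alpha$ as in the table below. These choices are consistent under reversal of the hop.

Assign to each hop the energy $K$ of its own covered bond. If $d'=2$, the next bond in the same direction is also covered, and both its sites carry spins before the hop. That bond belongs to no allowed hop and is claimed in this way by at most two. We may therefore assign a further $K/2$.

| $(d,d')$ | $\alpha$ | net energy of the hop |
|---|---|---|
| $(1,1)$ | $1$ | $K-t$ |
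| $(1,2)$ | $5/4$ | $\frac32K-\frac54t$ |
| $(2,1)$ | $4/5$ | $K-\frac45t$ |
| $(2,2)$ | $1$ | $\frac32K-t$ |

For $K>\frac35t$, the second entry exceeds $K-t$, and each of the last two exceeds $(K-t)/2$. An immobile hole contributes $0>K-t$. Every hole thus contributes at least $K-t$, which proves the lower bound.

Equality requires three things in each configuration that occurs:

- Every hole has exactly one allowed hop.
- Every covered bond carries an allowed hop.
- Every parallel bond has covered bonds directly above and below it.

Starting from any hole or parallel bond, the two kinds of bond therefore alternate along an entire column. Each such column holds $L/2$ holes. ∎

These walls have the charge of the hole walls of [3]. Their spins are fixed by the neighboring rungs, so they lack the spinon degeneracy proposed there.

## 5. Possible Physical Implications

Theorem 1 describes arrays of walls. If $t/w$ and $w/J$ are much smaller than $x$, we can choose $1/x\ll\ell\ll1/\eta$. Divide the lattice into squares of side $\ell/2$. Squares containing fewer than $\varepsilon x\ell^2$ centers of straight segments account for a fraction $O(\varepsilon)$ of the holes, apart from the exceptions in (c). Each remaining square is crossed by at least of order $\varepsilon x\ell$ walls, and by (d) these are parallel. The rotational symmetry of the lattice is thus broken locally, over many mean wall spacings.

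The conclusions also survive small perturbations, because (b) and (c) require only low energy. They hold in the ground state after adding any term of norm at most $\eta gN/2$. This allows weak transverse exchange or further-neighbor hopping, with strength independent of $L$. They hold in the canonical Gibbs state at temperatures below $\eta xg/\ln3$, since its entropy is at most $L^2\ln3$.

We have not proved that the walls are equally spaced or that the order has infinite range. Nor do the results reach the spin-isotropic, large-$t$ regime of the cuprates. Whether half-filled walls with free spins are ground states there remains open to proof.
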